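\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title[Disjoint pairs with a common union]{Disjoint pairs with a common union and regular subgraphs of uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge 2$ and let $k$ be large in terms of $r$. We prove that an $n$-vertex $k$-uniform hypergraph without $r$ pairs of disjoint edges having the same union has at most $(1+o(1))\binom{n-1}{k-1}$ edges. This proves a conjecture of Kim with the best possible constant, and extends the asymptotic form of the Erd\H{o}s--F\"uredi conjecture from two pairs to any number of pairs. It follows from a structure theorem for hypergraphs containing no product of matchings. We also show, for all $k\ge3$ and $r\ge 2$, that the full star is an asymptotically largest $k$-uniform hypergraph with no $r$-regular subgraph if and only if $r\le 2^{k-1}$.
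\end{abstract}

\maketitle

\section{Introduction}

In many Tur\'an problems, a small forbidden configuration forces a large hypergraph to concentrate on a few vertices. The model is the Erd\H{o}s--Ko--Rado theorem. For $n>2k$, it says that a largest $n$-vertex $k$-uniform hypergraph (or \emph{$k$-graph}) without two disjoint edges is a \emph{full star}, the family of all $\binom{n-1}{k-1}$ sets of size $k$ through one vertex.

Let $f_k(n,r)$ be the largest size of an $n$-vertex $k$-graph that has no $2r$ distinct edges $A_1,B_1,\dots,A_r,B_r$ with
\[
A_i\cap B_i=\emptyset \text{ for all } i \qquad\text{and}\qquad A_1\cup B_1=\dots=A_r\cup B_r .
\]
The case $r=2$ is the problem of Erd\H{o}s \cite{Erdos77} on generalized $4$-cycles. F\"uredi \cite{Furedi} proved that $f_k(n,2)\le\frac72\binom{n}{k-1}$ for $k\ge3$, and the constant was lowered by Mubayi and Verstra\"ete \cite{MV2004} and by Pikhurko and Verstra\"ete \cite{PV}. Recently Huang, Ma and Yang \cite{HMY} proved the Erd\H{o}s--F\"uredi conjecture that $f_k(n,2)=\binom{n-1}{k-1}+\lfloor\frac{n-1}{k}\rfloor$ for $k\ge4$ and large $n$. Zhang \cite{Zhang} then settled the case $k=3$.

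Much less is known for $r\ge3$. The best upper bound we are aware of is due to Kim \cite{K}, who showed that $f_k(n,r)\le 2n^{k-2^{-\ell}}$ when $r\le 2^{\ell+1}$, $k\ge\ell+3$ and $n>2k$. For three pairs this is $O(n^{k-1/2})$, however large $k$ is. A random construction gives $f_k(n,r)=\Omega(n^{k-k/(2r-1)})$, so stars are far from optimal when $k<2r-1$. Kim conjectured that they give the right order of magnitude for large $k$. We paraphrase his conjecture as follows.

\begin{conjecture}[\cite{K}]\label{conj:kim}
For every $r$ there exists $k_r$ such that $f_k(n,r)=O(n^{k-1})$ for each fixed $k\ge k_r$.
\end{conjecture}

We prove this conjecture with the optimal constant. We also show that the gain over the full star is $n^{k-\Theta(k/r)}$.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there exists $k_r$ such that for each fixed $k\ge k_r$,
\[
\binom{n-1}{k-1}+\Omega\big(n^{k-\frac{k-1}{r-1}}\big)\le f_k(n,r)\le\binom{n-1}{k-1}+O\big(n^{k-\frac{k}{4r}}\big).
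\]
Moreover, if an $n$-vertex $k$-graph with at least $\binom{n-1}{k-1}$ edges has no $r$ pairs of disjoint edges with the same union, then all but $O(n^{k-k/(4r)})$ of its edges share a vertex.
\end{theorem}

Behind Theorem~\ref{thm:main} is a result about a much wider class of configurations. Let $M_1,\dots,M_s$ be matchings on pairwise disjoint vertex sets, where $M_i$ has $t_i$ edges, each of size $k_i\ge1$, and $k_1+\dots+k_s=k$. We call the $k$-graph
\[
\{e_1\cup\dots\cup e_s: e_i\in M_i\text{ for all }i\}
\]
a \emph{box of type} $(t_1,\dots,t_s)$. The sizes $k_i$ are not prescribed. If every $t_i$ equals $t$, we call it an \emph{$s$-dimensional $t$-box}. An $s$-dimensional $2$-box consists of $2^{s-1}$ pairs of disjoint edges with the same union. For large $k$, we show that a hypergraph can avoid boxes only by concentrating on few vertices, even if it has far fewer than $n^{k-1}$ edges.

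\begin{theorem}\label{thm:cover}
For all integers $s\ge1$, $t\ge2$ and all $C\ge1$, $0<\tau\le1$, there exists $k_0=k_0(s,t,C,\tau)$ such that the following holds for each $k\ge k_0$ and all sufficiently large $n$. If an $n$-vertex $k$-graph contains no $s$-dimensional $t$-box, then some set of at most $n^\tau$ vertices meets all but at most $n^{k-C}$ of its edges.
\end{theorem}

For $s\ge2$ and $C>1$, one cannot replace $n^\tau$ by $n^{o(1)}$, as is shown by $n^{\gamma}$ vertex-disjoint full stars of equal order with $\gamma>0$ small. Theorem~\ref{thm:cover} gives the asymptotic Tur\'an number of boxes of every type in large uniformity.

\begin{theorem}\label{thm:box}
Let $s\ge2$ and $2\le t_1\le\dots\le t_s$, and fix $k$ sufficiently large. The largest size of an $n$-vertex $k$-graph with no box of type $(t_1,\dots,t_s)$ is $(t_1-1)\binom{n}{k-1}+O(n^{k-3/2})$.
\end{theorem}

The configuration in Theorem~\ref{thm:main} is an $r$-regular hypergraph on $2k$ vertices. If we forbid $r$-regular subgraphs of all orders, then we can treat every $k\ge3$. Let $\reg_k(n,r)$ be the largest size of an $n$-vertex $k$-graph with no nonempty $r$-regular subgraph. For graphs this is the Erd\H{o}s--Sauer problem, and the answer for $r\ge3$ is $\Theta_r(n\log\log n)$ \cite{PRS,JS}. For $r=2$ and large $n$, the exact value was found by Mubayi and Verstra\"ete \cite{MV2009} for even $k\ge4$ and by Han and Kim \cite{HK} for odd $k\ge3$. Kim \cite{K} proved that $\reg_k(n,r)=(1+o(1))\binom{n}{k-1}$ for $r\le k-1$. The problem of larger $r$ is raised in \cite[Section 6]{K} and \cite[Section 4]{HK}. We determine exactly when this asymptotic formula holds, and we find $\reg_k(n,r)$ up to an absolute constant factor in all other cases.

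\begin{theorem}\label{thm:reg}
For all fixed $k\ge3$ and $r\ge2$,
\[
\Big(\max\big\{1,\lfloor r^{1/(k-1)}/\mathrm{e}\rfloor\big\}-o(1)\Big)\binom{n}{k-1}\le\reg_k(n,r)\le\Big(\lceil r^{1/(k-1)}\rceil-1+o(1)\Big)\binom{n}{k-1}.
\]
Moreover, $\reg_k(n,r)=(1+o(1))\binom{n}{k-1}$ if and only if $r\le2^{k-1}$.
\end{theorem}

The heart of the paper is Theorem~\ref{thm:cover}. When two pairs are forbidden, the common link of two vertices is an intersecting family, and the proof in \cite{HMY} starts from this fact. It fails for three pairs, and we use entropy instead. The deduction of Theorem~\ref{thm:main} follows the stability scheme of \cite{MV2009,K}. Theorem~\ref{thm:reg} has a short independent proof, which refines a count of matchings from those two papers.

\section{Preliminaries}

We identify a hypergraph with its edge set, and write $[n]=\{1,\dots,n\}$. The \emph{link} of a set $S$ in $H$ is $\{e\setminus S:S\subseteq e\in H\}$. For $x\in[n]^k$ and $T\subseteq[k]$, let $x_T$ be the restriction of $x$ to $T$, and let $\bar T=[k]\setminus T$. In asymptotic notation, $n\to\infty$ and all other parameters are fixed.

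We use three known theorems. The third is the form of the sunflower bound of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} obtained by Bell, Chueluecha and Warnke.

\begin{theorem}[\cite{BES}]\label{thm:BES}
If $q\ge2$ and $k<v<qk$, then there are $n$-vertex $k$-graphs with $\Omega(n^{(qk-v)/(q-1)})$ edges in which no $v$ vertices contain $q$ edges.
\end{theorem}

\begin{theorem}[\cite{Erdos64}]\label{thm:erdos}
An $n$-vertex $k$-graph that contains no complete $k$-partite $k$-graph with parts of size $t$ has $o(n^k)$ edges.
\end{theorem}

\begin{theorem}[\cite{BCW}]\label{thm:sunflower}
There is an absolute constant $A$ such that for all $r,u\ge2$, every family of at least $(Ar\log u)^u$ sets of size $u$ has $r$ members whose pairwise intersections are all equal.
\end{theorem}

We also need an unbalanced version of the argument in \cite{Erdos64}.

\begin{lemma}\label{lem:cube}
Let $b\ge0$, $w\ge1$ and $q\ge(2^b-1)w$ be integers, and let $F\subseteq[n]^q$ satisfy $|F|\ge2n^{q-w}$. Then there are disjoint sets $B_1,\dots,B_b\subseteq[q]$, two distinct vectors in each $[n]^{B_j}$, and one vector on the remaining coordinates, such that all $2^b$ combinations belong to $F$.
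\end{lemma}

\begin{proof}
The case $b=0$ is trivial. Otherwise let $B_1=[w]$. The vectors on the other $q-w$ coordinates have on average at least two extensions in $F$. By convexity, some two distinct vectors of $[n]^{B_1}$ have at least $2n^{q-w}/n^{2w}$ common extensions. Apply induction to these, with $(b-1,2w,q-w)$ in place of $(b,w,q)$.
\end{proof}

It is convenient to measure entropy in units of $\log n$ and to discard lower order terms. Fix an infinite set of values of $n$ and a non-principal ultrafilter on it, along which all limits are taken. A \emph{variable} is a sequence $Y=(Y_n)$ of random variables, where $Y_n$ takes at most $n^{O(1)}$ values. Writing $\Ent$ for Shannon entropy, we put
\[
h(Y\mid W)=\lim\frac{\Ent(Y_n\mid W_n)}{\log n},\qquad I(Y;Z\mid W)=h(Y\mid W)-h(Y\mid Z,W).
\]
We write $\Pr$ for the limit of the probabilities of a sequence of events. Statements about distributions, functions and conditional independence are meant exactly, for each $n$. The chain rule and the nonnegativity of $I$ pass to the limit, and a variable with boundedly many values has $h=0$. We use the following standard facts (see \cite{CT}).

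\begin{itemize}
\item[(E1)] If $Z'$ is a function of $Z$, then $I(Y;Z\mid W,Z')\le I(Y;Z\mid W)$.
\item[(E2)] If $Z'$ is a function of $Z$ and $I(Y;Z\mid U,Z')=0$, then
\[
I(Y;U\mid Z')-I(Y;U\mid Z)=I(Y;Z\mid Z')\ge0.
\]
\item[(E3)] If $Y^1,\dots,Y^t$ are conditionally independent given $(Z,W)$, then
\[
I(Y^1,\dots,Y^t;Z\mid W)\le\sum_iI(Y^i;Z\mid W).
\]
\item[(E4)] Let $X\in[n]^k$ satisfy $h(X)\ge k-C$, and put $d(T)=|T|-h(X_T)$. For disjoint $A,B,S\subseteq[k]$ we have $I(X_A;X_B\mid X_S)\le d(A\cup B\cup S)\le C$. The average of $d(T)$ over all $j$-sets $T$ is at most $Cj/k$.
\item[(E5)] If $Y\in[n]^m$ and $B(W)$ is a set of at most $n^{m-\gamma}$ vectors determined by $W$, then $h(Y\mid W)\le m-\gamma\Pr(Y\in B(W))$.
\item[(E6)] Suppose that an event $\mathcal E$ determined by $(Y,Z,W)$ would have probability $O(n^{-\gamma})$ if $Y$ and $Z$ were sampled independently from their conditional distributions given $W$. Then $\gamma\Pr(\mathcal E)\le I(Y;Z\mid W)$.
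\end{itemize}
Here (E2) comes from expanding $I(Y;U,Z\mid Z')$ in two ways, and the last part of (E4) is Han's inequality. For (E5), condition on whether $Y\in B(W)$. For (E6), apply the data processing inequality for relative entropy to the indicator of $\mathcal E$.

\section{Proof of Theorem~\ref{thm:cover}}

We use induction on $s$. We look for $t$ pairwise disjoint sets of the same size whose common link is large and is not concentrated on few vertices. That link then contains an $(s-1)$-dimensional $t$-box, which completes the box we want. Convexity easily provides a large common link. The difficulty is that this link may be a star whose center depends on the $t$ sets.

View a random edge as a vector $X\in[n]^k$. We will split the coordinates into $R$ and $\bar R$, and extend $y=X_R$ to an edge in $t$ nearly independent ways $a^1,\dots,a^t$. The next lemma says that this can be done so that the extensions together reveal almost nothing about any one coordinate of $y$. The function $\beta$ lets us avoid a small proportion of unsuitable sets $R$.

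\begin{lemma}\label{lem:coupling}
Let $t\ge2$ and $m_0\ge1$ be integers, and let $C\ge1$ and $0<\eta<1$. There exists $M$ such that the following holds for every sufficiently large $k$. Let $X\in[n]^k$ be a variable with $h(X)\ge k-C$. Let $\beta$ be a nonnegative function on the subsets of $[k]$ whose average over the $m$-sets is at most $\eta/2$ for each $m\in[M]$. Then there are $R\subseteq[k]$ with $m_0\le|R|\le M$ and $\beta(R)\le\eta$, and variables $y\in[n]^R$ and $\ba=(a^1,\dots,a^t)$ with $a^i\in[n]^{\bar R}$, such that
\begin{itemize}
\item[(i)] each $(y,a^i)$ has the distribution of $X$,
\item[(ii)] $I(a^i;a^j\mid y)\le\eta$ for $i\ne j$,
\item[(iii)] $h(y\mid\ba)\ge|R|-3tC$,
\item[(iv)] $h(y_\iota\mid\ba)\ge1-\eta$ whenever the index $\iota\in R$ is chosen as a function of $(y,\ba)$.
\end{itemize}
\end{lemma}

We deduce the theorem in Subsection~\ref{sec:find}, and prove the lemma in Subsections~\ref{sec:construct} and~\ref{sec:analysis}.

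\subsection{Finding the box}\label{sec:find}
If $s=1$, then a maximal matching has fewer than $t$ edges, and its vertices meet every edge. So let $s\ge2$, and put
\[
\sigma=\tau/5,\qquad \eta=\sigma/(8t^2),\qquad K=\lceil C/\sigma\rceil+1,\qquad m_0=k_0(s-1,t,12tC,1/2).
\]
Take $M$ from Lemma~\ref{lem:coupling}. Let $k>M$ be so large that the lemma applies and $3K/\lfloor k/M\rfloor\le\eta/2$. Suppose that for infinitely many $n$ there is a counterexample on the vertex set $[n]$. We take limits along these $n$.

In the counterexample, repeatedly delete a vertex that lies in more than an $n^{-4\sigma}$ proportion of the current edges. This process stops after $O(n^{4\sigma}\log n)$ steps, which is at most $n^\tau$ for large $n$. Hence more than $n^{k-C}$ edges remain. Let $F$ be a $k$-partite subgraph containing at least a $k!/k^k$ proportion of them. Then
\begin{equation}\label{eq:spread}
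|F|=\Omega(n^{k-C}),\qquad\text{and every vertex has degree } O(n^{-4\sigma}|F|)\text{ in }F.
\end{equation}
Number the parts, regard $F$ as a subset of $[n]^k$, and let $X$ be uniform on $F$. Thus $h(X)\ge k-C$.

For $R\subseteq[k]$ and $z\in[n]^R$, let $P_R(z)$ be the set of vertices that occur in $X_{\bar R}$ with probability more than $n^{-2\sigma}$, conditional on $X_R=z$. (It is empty if $z$ is not a value of $X_R$.) Then $|P_R(z)|\le kn^{2\sigma}$. Call $R$ \emph{predictive} for $x\in F$ if $x_u\in P_R(x_R)$ for some $u\notin R$. Let $\beta(R)=\Pr(R\text{ is predictive for }X)$.

\begin{claim}\label{cl:predict}
For each $m\in[M]$, the average of $\beta$ over the $m$-sets is at most $\eta/2$.
\end{claim}

\begin{proof}
Call a vertex \emph{heavy} if, for some $R$, it lies in $P_R(z)$ for more than $n^{|R|-\sigma}$ vectors $z$. There are $O(n^{3\sigma})$ heavy vertices, and by \eqref{eq:spread} they meet $o(|F|)$ edges.

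Suppose that $x\in F$ has no heavy vertex and has $3K$ pairwise disjoint predictive sets $R_i$, with witnesses $u_i\notin R_i$. Draw an arc from $i$ to $j$ if $u_i\in R_j$. This digraph has no loops and has out-degrees at most one, so it is $3$-colorable. After relabelling, we may therefore assume that $u_1,\dots,u_K$ all lie outside $R_1\cup\dots\cup R_K$. There are $O(1)$ choices for these sets and witnesses. Once they and the coordinates of $x$ outside $R_1\cup\dots\cup R_K$ are chosen, there are at most $n^{|R_i|-\sigma}$ choices for $x_{R_i}$, because $x_{u_i}$ is not heavy. So the number of such $x$ is $O(n^{k-K\sigma})=o(|F|)$.

It follows that $\beta$ sums to at most $3K$ over any family of pairwise disjoint sets. Apply this to a random family of $\lfloor k/M\rfloor$ disjoint $m$-sets.
\end{proof}

Take $R,y,\ba$ from Lemma~\ref{lem:coupling}, and let $m=|R|$. For $i<j$, consider the event that $R$ is not predictive for $(y,a^i)$, but $a^i$ and $a^j$ share a vertex. If $a^i$ and $a^j$ were independent given $y$, its probability would be at most $kn^{-2\sigma}$. Hence (i), (ii) and (E6) give
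\begin{equation}\label{eq:disjoint}
\Pr(a^1,\dots,a^t\text{ are not pairwise disjoint})\le t\eta+\binom t2\frac{\eta}{2\sigma}\le\frac14.
\end{equation}

If the $a^i$ are pairwise disjoint, then their common link in $F$ is an $m$-graph that contains $y$ and has no $(s-1)$-dimensional $t$-box. Since $m\ge m_0$, induction gives a set $D(\ba)$ of at most $n^{1/2}$ vertices that meets all edges of this link outside a set $B(\ba)$ of size at most $n^{m-12tC}$. For other $\ba$, let $D(\ba)$ and $B(\ba)$ be empty.

By (iii) and (E5), we have $\Pr(y\in B(\ba))\le1/4$. Together with \eqref{eq:disjoint}, this gives $\Pr(y\text{ meets }D(\ba))\ge1/2$. Choose $\iota\in R$ so that $y_\iota\in D(\ba)$ whenever this is possible. Then (E5) gives $h(y_\iota\mid\ba)\le3/4$, contradicting (iv). This proves Theorem~\ref{thm:cover}, assuming Lemma~\ref{lem:coupling}.

\subsection{Construction of the coupling}\label{sec:construct}
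Here is the idea behind Lemma~\ref{lem:coupling}. Suppose that a variable carries a bounded amount of information about $X_Q$, where $Q$ is large. For a random $R\subseteq Q$ of a suitable size, this variable and $X_{Q\setminus R}$ say almost nothing about any one coordinate in $R$ (Claim~\ref{cl:leak}). We cannot apply this to $\ba$, whose definition depends on $R$. We therefore build an auxiliary variable $\bZ$ from extensions of $X_Q$, without reference to the position of $R$ in $Q$. We then show that, once $\bZ$ is known, $\ba$ says almost nothing more about any one coordinate of $y$ (Claims~\ref{cl:delta} and~\ref{cl:screen}).

The basic devices are known. Conditionally independent copies are used as in \cite{ZY,Szegedy}, the stopping argument is modelled on Tao's entropy regularity lemma \cite{Tao}, and an index is selected by the chain rule as in correlation rounding \cite{RT}.

Put $\eps=\eta/(10t)$, $P=\lceil C/\eps\rceil$ and $E_1=J_1=1$. For $p\in[P]$, define
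\[
L_p=\lceil E_p/\eps\rceil,\qquad J_{p+1}=J_p+L_p,\qquad E_{p+1}=2t(L_p+1)C.
\]
Choose $M$ such that $\Lambda:=\sum_{m=m_0}^M1/m\ge E_{P+1}/\eps$, and let $k\ge CMJ_{P+1}/\eps$.

For $R\subseteq T\subseteq[k]$ and $E\ge0$, an \emph{$(R,T,E)$-message} is a variable $W$, jointly distributed with $X$, such that
\[
I(W;X\mid X_T)=0\qquad\text{and}\qquad I(W;X_R\mid X_{T\setminus R})\le E.
\]
By the chain rule, it satisfies $I(W;X\mid X_{T\setminus R})\le E$. Define
\[
\phi_R(T,E)=\inf_W I(X_R;X_{\bar R}\mid W,X_{T\setminus R}),
\]
where $W$ ranges over all $(R,T,E)$-messages. A constant is a message, so $0\le\phi_R(T,E)\le C$ by (E4). By (E1), enlarging $T$ or $E$ preserves every message and does not increase the quantity being minimized. Thus $\phi_R$ is nonincreasing in both arguments.

For each $p\in[P]$ we build one probability space. For every pair $R\subseteq T$, choose an $(R,T,E_p)$-message $W_{R,T}$ that comes within $\eps$ of the infimum. Take all these messages conditionally independent given $X$. Let $\bW_T$ be the list of those $W_{R,T'}$ with $T'\subseteq T$. By (E1) and (E3), $I(\bW_T;X\mid X_T)=0$. Finally, for each $T$, use fresh randomness to sample $X^T$ from the conditional distribution of $X$ given $(X_T,\bW_T)$. Then the following hold.
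\begin{itemize}
\item[(A)] $X^T$ agrees with $X$ on $T$, and $(X^T,\bW_T)$ has the distribution of $(X,\bW_T)$.
\item[(B)] $I(X^T;\Omega\mid X_T)=0$, where $\Omega$ lists $X$, all the messages, and all $X^{T'}$ with $T'\ne T$.
\end{itemize}
Indeed, the quantity in (B) equals $I(X^T;\bW_T\mid X_T)+I(X^T;\Omega\mid X_T,\bW_T)$, and both terms vanish. It is important that this space does not single out any set $R$.

Next we choose four parameters at random. Let $p$ be uniform in $[P]$, and abbreviate $J=J_p$, $J'=J_{p+1}$ and $L=L_p$. Let $\ell$ be uniform in $\{J,\dots,J'-1\}$. Independently of these and of each other, let $\pi$ be a uniform permutation of $[k]$, and let $m\in\{m_0,\dots,M\}$ be chosen with probability $1/(\Lambda m)$. These parameters do not depend on $n$. All entropies below are computed for fixed values of them, in the space belonging to $p$, and $\EE$ denotes the average over them. Put
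\[
R=\pi([m]),\qquad T_j=\pi([jM]),\qquad S_j=T_j\setminus R,
\]
\[
G=\pi(\{\ell M+1,\dots,\ell M+M-m\}),\qquad Q=R\cup G.
\]
Thus $|Q|=M$, $R\subseteq T_1$ and $G\subseteq T_{\ell+1}\setminus T_\ell$. Define
\[
y=X_R,\qquad c_j=(X^{T_j})_{\bar R}\quad(J\le j\le J'),\qquad Z_j=(c_{j+1},\dots,c_{J'})\quad(J\le j<J').
\]
Note that $Z_j$ determines $X_{S_{J'}}$, and hence also $X_G$ and $X_{S_j}$.

Given $X_Q$, sample $(a^1,Z^1),\dots,(a^t,Z^t)$ independently from the conditional distribution of $(c_\ell,Z_\ell)$ given $X_Q$. Write $\ba=(a^1,\dots,a^t)$ and $\bZ=(Z^1,\dots,Z^t)$. Each $Z^i$ determines $X_G$ and $a^i_{S_\ell}$. Since $(y,c_\ell)=X^{T_\ell}$, property (i) holds.

\subsection{Analysis of the coupling}\label{sec:analysis}
We begin with a crude bound.

\begin{claim}\label{cl:cost}
If $J\le i\le J'$ and $A\subseteq T_i$, then $I\big(X_A;((X^{T_j})_{\bar A})_{i\le j\le J'}\big)\le(L+1)C$.
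\end{claim}

\begin{proof}
Expand by the chain rule in the order $j=J',J'-1,\dots,i$. The first term is $I(X_A;X_{\bar A})\le C$. In the term for $j<J'$, the conditioning variable determines $X_{T_j\setminus A}$. So by (E2), (B) and (A), that term is at most $I(X_A;X_{\bar A}\mid X_{T_j\setminus A})\le C$.
\end{proof}

We need to control the two quantities
\[
\lambda=\sum_{u\in R}\big(1-h(X_u\mid\bZ)\big)\qquad\text{and}\qquad\delta=I(c_\ell;y\mid Z_\ell)-\phi_R(T_{J'},E_{p+1}).
\]

\begin{claim}\label{cl:leak}
$\EE\lambda\le\eps$.
\end{claim}

\begin{proof}
Obtain $V$ from $\bZ$ by deleting the coordinates in $G$ from all its vectors. Then $\bZ$ and $(V,X_G)$ determine each other. The variable $V$ consists of $t$ copies of $((X^{T_j})_{\bar Q})_{\ell<j\le J'}$ that are conditionally independent given $X_Q$. Hence the distribution of $(X_Q,V)$ depends only on
\[
\Gamma=(p,\ell,Q,T_{\ell+1},\dots,T_{J'}).
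\]
By symmetry, $\Gamma$ is independent of $m$, and given $\Gamma$ and $m$, the set $R$ is a uniform $m$-subset of $Q$.

For $A\subseteq Q$, put $g(A)=|A|-h(X_A\mid V,X_{Q\setminus A})$. The function $g$ is nonnegative and depends only on $\Gamma$. By (E3), (E4) and Claim~\ref{cl:cost},
\[
g(Q)=d(Q)+I(X_Q;V)\le C+t(L+1)C\le E_{P+1}.
\]
For $u\in R$, the chain rule gives $g(R)-g(R\setminus\{u\})=1-h(X_u\mid V,X_G)$. Let $g_j$ be the average of $g(A)$ over $\Gamma$ and over the $j$-subsets $A$ of $Q$. Then $\EE[\lambda\mid m]=m(g_m-g_{m-1})$, and so
\[
\EE\lambda=\frac1\Lambda\sum_{m=m_0}^M(g_m-g_{m-1})\le\frac{E_{P+1}}{\Lambda}\le\eps.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:delta}
$\EE\delta\le3\eps$.
\end{claim}

\begin{proof}
Fix $p,\pi,m$, and let $W=W_{R,T_J}$. For $J\le j<J'$ we have
\begin{equation}\label{eq:split}
I(c_j;y\mid Z_j)\le I(c_j;y\mid W,Z_j)+I(c_j;W\mid Z_j).
\end{equation}
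To bound the first term on the right, we use (E2) with (B), then (A), and then (E1) with the choice of $W$:
\[
I(c_j;y\mid W,Z_j)\le I(c_j;y\mid W,X_{S_j})=I(X_{\bar R};X_R\mid W,X_{S_j})\le\phi_R(T_J,E_p)+\eps.
\]
For the second term, note that $I(c_J,\dots,c_{J'};W\mid X)=0$ by (B) and the chain rule. As $c_{J'}$ determines $X_{S_J}$, we obtain
\begin{align*}
\sum_{j=J}^{J'-1}I(c_j;W\mid Z_j)&=I(c_J,\dots,c_{J'-1};W\mid c_{J'})\\
&\le I(c_J,\dots,c_{J'};W\mid X_{S_J})\le I(X;W\mid X_{S_J})\le E_p\le\eps L.
\end{align*}
Averaging \eqref{eq:split} over $j$ now gives
\[
\EE[\delta\mid p,\pi,m]\le\phi_R(T_{J_p},E_p)-\phi_R(T_{J_{p+1}},E_{p+1})+2\eps.
\]
The differences telescope when we average over $p$, so $\EE\delta\le C/P+2\eps\le3\eps$.
\end{proof}

\begin{claim}\label{cl:screen}
Let $\iota\in R$ be a function of $(y,\ba)$. Then $I(y_\iota;\ba\mid\bZ)\le t\delta$. In particular, $\delta\ge0$.
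\end{claim}

\begin{proof}
Fix $i\in[t]$ and let $U=(y_\iota,\bZ,a^1,\dots,a^{i-1})$. We first check that $U$ is an $(R,T_\ell,E_{p+1})$-message, with $(y,a^i)$ in the role of $X$. The pair $(y,Z^i)$ determines $X_Q$, and the pairs $(a^j,Z^j)$ are independent given $X_Q$. Since $h(\iota)=0$, it follows that
\begin{equation}\label{eq:markov}
I(a^i;U\mid y,Z^i)=0.
\end{equation}
Also $I(a^i;Z^i\mid y,a^i_{S_\ell})=I(c_\ell;Z_\ell\mid X_{T_\ell})=0$ by (B). Adding this to \eqref{eq:markov} gives $I(a^i;U\mid y,a^i_{S_\ell})=0$, which is the first condition for a message. Next, (E3) and Claim~\ref{cl:cost} give
\[
I(\ba,\bZ;y)\le I(X_G;y)+t\,I(c_\ell,Z_\ell;y\mid X_G)\le t\,I(c_\ell,Z_\ell;y)\le t(L+1)C.
\]
Since $U$ determines $a^i_{S_\ell}$, we get $I(U;y\mid a^i_{S_\ell})\le I(U;y)\le1+t(L+1)C\le E_{p+1}$. This is the second condition.

Consequently $I(a^i;y\mid U)\ge\phi_R(T_\ell,E_{p+1})\ge\phi_R(T_{J'},E_{p+1})$. By \eqref{eq:markov} and (E2),
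\[
I(a^i;y_\iota\mid\bZ,a^1,\dots,a^{i-1})\le I(a^i;U\mid Z^i)=I(a^i;y\mid Z^i)-I(a^i;y\mid U)\le\delta.
\]
Summing over $i$ proves the claim.
\end{proof}

We now finish the proof of Lemma~\ref{lem:coupling}. By (E4) and the choice of $k$, we have $\EE\,d(T_{\ell+1})\le\eps$. Since $\EE\beta(R)\le\eta/2$, Claims~\ref{cl:leak} and~\ref{cl:delta} allow us to fix the four parameters so that
\begin{equation}\label{eq:choice}
\beta(R)+d(T_{\ell+1})+\lambda+t\delta\le\eta/2+(2+3t)\eps\le\eta.
\end{equation}
All four terms on the left are nonnegative, so $\beta(R)\le\eta$.

For $i\ne j$, the variables $a^i$ and $a^j$ are independent given $(y,X_G)$. Using (B) and (E4), we get
\[
I(a^i;a^j\mid y)\le I(c_\ell;X_G\mid y)=I(X_{S_\ell};X_G\mid y)\le d(T_{\ell+1})\le\eta,
\]
which is (ii). This also shows that $I(c_\ell;X_Q)\le C+\eta\le2C$. Hence $I(\ba;y)\le I(\ba;X_Q)\le2tC$ by (E3), and (iii) follows from $h(y)\ge m-C$.

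Finally, let $\iota$ be as in (iv). For each $n$ we have
\[
\log n-\Ent(y_\iota\mid\bZ,\iota)=\sum_{u\in R}\mathbb P(\iota=u)\big(\log n-\Ent(y_u\mid\bZ,\iota=u)\big)\le\sum_{u\in R}\big(\log n-\Ent(y_u\mid\bZ,\iota)\big).
\]
As $h(\iota)=0$, this gives $h(y_\iota\mid\bZ)\ge1-\lambda$. By Claim~\ref{cl:screen} and \eqref{eq:choice},
\[
h(y_\iota\mid\ba)\ge h(y_\iota\mid\bZ)-I(y_\iota;\ba\mid\bZ)\ge1-\lambda-t\delta\ge1-\eta.
\]
This proves Lemma~\ref{lem:coupling}, and with it Theorem~\ref{thm:cover}. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:box}}

Fix $s,t$ and $\tau$. We use Theorem~\ref{thm:cover}, with $C=2$, in two ways. First, for every large $m$,
\begin{equation}\label{eq:crude}
\text{an $n$-vertex $m$-graph with no $(s-1)$-dimensional $t$-box has $O(n^{m-1+\tau})$ edges.}
\end{equation}
Second, let $k$ be large and let $H$ be a $k$-graph on $[n]$ with no $s$-dimensional $t$-box. Then there is a set $D$ with $|D|\le n^\tau$ such that
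\begin{equation}\label{eq:D}
\text{all but $O(n^{k-2+2\tau})$ edges of $H$ contain exactly one vertex of $D$.}
\end{equation}
For $z\in D$, we write $L_z=\{e\setminus\{z\}:e\in H,\ e\cap D=\{z\}\}$.

\subsection{Proof of Theorem~\ref{thm:box}}
A box of type $(t_1,\dots,t_s)$ contains $t_1$ disjoint edges. So the $k$-sets meeting a fixed set of $t_1-1$ vertices give the lower bound.

For the upper bound, take $t=t_s$ and $\tau=1/(2t_1+4)$. The intersection of any $t_1$ of the families $L_z$ has no $(s-1)$-dimensional $t$-box. By \eqref{eq:crude}, only $O(|D|^{t_1}n^{k-2+\tau})$ sets belong to $t_1$ or more of these families. Therefore
\[
\sum_{z\in D}|L_z|\le(t_1-1)\binom n{k-1}+O\big(n^{k-2+(t_1+2)\tau}\big),
\]
and \eqref{eq:D} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
For the lower bound, take a full star with center $v$. By Theorem~\ref{thm:BES}, we can add $\Omega(n^{k-(k-1)/(r-1)})$ edges avoiding $v$ so that no $2k-1$ vertices contain $r$ added edges. Suppose that $r$ pairs of disjoint edges have union $U$. Let $u=v$ if $v\in U$, and let $u$ be any vertex of $U$ otherwise. Each pair has an edge inside $U\setminus\{u\}$, and these are $r$ added edges, a contradiction.

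Now let $H$ be a $k$-graph on $[n]$ with $|H|\ge\binom{n-1}{k-1}$ and without $r$ pairs of disjoint edges with the same union. It suffices to prove the last assertion of the theorem. Put $b=\lceil\log_2r\rceil$, so that $r\le2^b\le2r-2$. Then $H$ has no $(b+1)$-dimensional $2$-box. We apply \eqref{eq:crude} and \eqref{eq:D} with $s=b+1$, $t=2$ and $\tau=1/36$.

\begin{claim}\label{cl:stable}
Some vertex $v$ lies in all but $O(n^{k-5/4})$ edges of $H$.
\end{claim}

\begin{proof}
Let $m=\lfloor(k-1)/2\rfloor$. For $z\in D$, let $\cP_z$ be the family of $m$-sets contained in at least $n^{k-1-m-1/3}$ members of $L_z$, and put $p_z=|\cP_z|/\binom nm$.

For distinct $z,z'\in D$, count the triples $(Y,A,A')$ of pairwise disjoint sets with $Y\in\cP_z\cap\cP_{z'}$, $Y\cup A\in L_z$ and $Y\cup A'\in L_{z'}$. Each such $Y$ is in at least $\frac12n^{2(k-1-m)-2/3}$ triples, since a given $A$ meets only $O(n^{k-2-m})$ sets of size $k-1-m$. For fixed $A$ and $A'$, the sets $Y$ lie in the common link of the disjoint sets $A\cup\{z\}$ and $A'\cup\{z'\}$. By \eqref{eq:crude}, there are $O(n^{m-1+\tau})$ of them. Thus $|\cP_z\cap\cP_{z'}|=O(n^{m-1/3+\tau})$, and inclusion--exclusion gives
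\begin{equation}\label{eq:sump}
\sum_{z\in D}p_z\le1+O(n^{3\tau-1/3})=1+O(n^{-1/4}).
\end{equation}

All but $O(n^{k-4/3})$ members of $L_z$ have all their $m$-subsets in $\cP_z$. Two random disjoint $m$-subsets of $[n]$ both lie in $\cP_z$ with probability $p_z^2+O(1/n)$. Since $2m\le k-1$, we obtain $|L_z|\le(p_z^2+O(n^{-1/3}))\binom n{k-1}$. By \eqref{eq:D}, it follows that $\sum_zp_z^2\ge1-O(n^{-1/4})$. Let $v$ maximize $p_v$. Then \eqref{eq:sump} gives $p_v\ge1-O(n^{-1/4})$ and $\sum_{z\ne v}p_z=O(n^{-1/4})$. Hence $\sum_{z\ne v}|L_z|=O(n^{k-5/4})$, and the claim follows from \eqref{eq:D}.
\end{proof}

Let $V'=[n]\setminus\{v\}$, let $H^*$ consist of the edges inside $V'$, and put $\mu=|H^*|/n^{k-1}$. Call a $(k-1)$-set $S\subseteq V'$ \emph{missing} if $S\cup\{v\}\notin H$. There are at most $|H^*|$ missing sets. Call a set $B\subseteq V'$ with $1\le|B|\le k-1$ \emph{bad} if more than a $1/(4r)$ proportion of the $(k-1)$-subsets of $V'$ containing it are missing. (Similar families are used in \cite{HMY}.) By double counting, there are $O(\mu n^j)$ bad $j$-sets.

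\begin{claim}\label{cl:boot}
Let $g\in\{2,6\}$ and $w=\lfloor k/(g(2r-3))\rfloor$. If $\mu^{g-1}n=o(1)$, then $|H^*|=O(n^{k-w})$.
\end{claim}

\begin{proof}
Take a $k$-partite subgraph of $H^*$ with $\Omega(|H^*|)$ edges, and choose $g$ disjoint groups of $q=(2r-3)w$ parts each. The number of $k$-sets containing $g$ disjoint bad sets is $O(\mu^gn^k)=o(|H^*|)$. So for one of the groups, $\Omega(|H^*|)$ edges of this subgraph have no bad subset within that group.

Suppose that $|H^*|/n^{k-w}$ exceeds a sufficiently large constant. Then at least $2n^{q-w}$ of these edges agree outside the group. Among them, Lemma~\ref{lem:cube} finds $2^b$ distinct edges $e_\omega$, indexed by $\omega\in\{0,1\}^b$. Let $K\ne\emptyset$ be their intersection, let $N$ be their union, and put $P_\omega=e_\omega\setminus K$. No $P_\omega$ is bad. If $\bar\omega$ is obtained by changing every entry of $\omega$, then $P_\omega$ and $P_{\bar\omega}$ partition $N\setminus K$.

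Choose a random $(|K|-1)$-subset $A$ of $V'\setminus N$. Each $P_\omega\cup A$ is missing with probability at most $1/(4r)+o(1)$. Since $2^b<2r$, we can fix $A$ so that none of them is missing. Then $e_\omega$ and $P_{\bar\omega}\cup A\cup\{v\}$ are disjoint edges of $H$ with union $N\cup A\cup\{v\}$. This gives $2^b\ge r$ distinct pairs, a contradiction.
\end{proof}

By Claim~\ref{cl:stable}, we have $\mu=O(n^{-1/4})$. So Claim~\ref{cl:boot} applies with $g=6$, and gives $\mu=O(n^{-2})$ because $k$ is large. It then applies with $g=2$, and gives
\[
|H^*|=O\big(n^{k-\lfloor k/(4r-6)\rfloor}\big)=O\big(n^{k-k/(4r)}\big).
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:reg}}

\subsection{The upper bound}
Let $H$ be an $n$-vertex $k$-graph with no $r$-regular subgraph. We start from an observation of Kim \cite{K}, which extends an argument in \cite{MV2009} and is also used in \cite{JST}. Suppose that $r$ distinct matchings cover the same vertex set and have equal pairwise intersections. After their common edges are removed, their union is $r$-regular. So by Theorem~\ref{thm:sunflower}, for every $u\ge2$,
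\begin{equation}\label{eq:matchings}
\text{fewer than $(Ar\log u)^u$ matchings of $H$ of size $u$ have any given union.}
\end{equation}
We apply this at every scale of the degree sequence. List the vertices as $z_1,\dots,z_n$, with degrees $d_1\ge\dots\ge d_n$.

\begin{claim}\label{cl:degrees}
Uniformly for $2\le u\le n^{1/k}$, we have $d_u=O((n/u)^{k-1}\log u)$.
\end{claim}

\begin{proof}
Since $un^{k-2}\le(n/u)^{k-1}$, we may assume that $d_u\ge2kun^{k-2}$. For $i=1,\dots,u$, choose an edge through $z_i$ that avoids the earlier edges and the other vertices among $z_1,\dots,z_u$. Each step excludes at most $kun^{k-2}$ edges, so we obtain at least $(d_u/2)^u$ distinct matchings. All of them cover $z_1,\dots,z_u$, so they have at most $\binom{n}{(k-1)u}\le(2n/u)^{(k-1)u}$ different unions. Now apply \eqref{eq:matchings}.
\end{proof}

\begin{claim}\label{cl:bounded}
For every $\eps>0$ there is $u_1=u_1(k,r,\eps)$ such that, for large $n$, at most $\eps n^{k-1}$ edges avoid $\{z_1,\dots,z_{u_1}\}$.
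\end{claim}

\begin{proof}
Let $H'$ consist of the edges avoiding all $z_i$ with $i\le n^{1/k}$. By Claim~\ref{cl:degrees}, its maximum degree is $\Delta=O(n^{k-2+1/k}\log n)$. Put $u=\lfloor n^{3/5}\rfloor$. If $|H'|\le2ku\Delta$, then $|H'|=o(n^{k-1})$, as $k\ge3$. Otherwise, greedy selection gives at least $(|H'|/2)^u/u!\ge(|H'|/(2u))^u$ matchings of size $u$. They have at most $\binom n{ku}\le(n/u)^{ku}$ different unions, so \eqref{eq:matchings} gives $|H'|=O(n^ku^{1-k}\log n)=o(n^{k-1})$ again.

By Claim~\ref{cl:degrees}, the number of edges avoiding $z_1,\dots,z_{u_1}$ is at most
\[
|H'|+O\Big(n^{k-1}\sum_{i>u_1}i^{1-k}\log i\Big).
\]
The series converges, so a large $u_1$ works.
\end{proof}

Let $D=\{z_1,\dots,z_{u_1}\}$ and $t=\lceil r^{1/(k-1)}\rceil$. The complete $k$-partite $k$-graph with parts of size $t$ splits into $t^{k-1}\ge r$ perfect matchings, namely the cosets of the diagonal in $\mathbb Z_t^k$. So it is not a subgraph of $H$. By Theorem~\ref{thm:erdos}, any $t$ vertices of $D$ have a common link of size $o(n^{k-1})$. As $|D|$ is bounded, at most $(t-1+o(1))\binom n{k-1}$ edges meet $D$. Since $\eps$ was arbitrary, the upper bound follows. For $2\le r\le2^{k-1}$ we have $t=2$, and the bound is $(1+o(1))\binom n{k-1}$.

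\subsection{The lower bounds}
Consider a $k$-graph in which every edge has exactly one vertex in a fixed set $D$. An $r$-regular subgraph with $j$ vertices in $D$ has $jr$ edges, and hence exactly $j(k-1)$ vertices outside $D$. Therefore $r\le\binom{j(k-1)}{k-1}<(\mathrm{e}j)^{k-1}$. This is impossible if $j=1$ or $j\le r^{1/(k-1)}/\mathrm{e}$. Taking all $k$-sets with exactly one vertex in a set $D$ of size $\max\{1,\lfloor r^{1/(k-1)}/\mathrm{e}\rfloor\}$ gives the stated lower bound.

Finally, let $r>2^{k-1}$ and $D=\{v,w\}$. On the other $n-2$ vertices, let the link of $v$ be complete, and let the link of $w$ be a balanced complete $(k-1)$-partite $(k-1)$-graph. An $r$-regular subgraph would consist of $v$, $w$ and $2(k-1)$ other vertices. By the inequality of arithmetic and geometric means, $w$ would have degree at most $2^{k-1}<r$ in it. So there is no such subgraph, and
\[
\reg_k(n,r)\ge\Big(1+\frac{(k-1)!}{(k-1)^{k-1}}-o(1)\Big)\binom n{k-1}.
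\]
This completes the proof of Theorem~\ref{thm:reg}. \qed

\section{Concluding Remarks}

Our proof of Theorem~\ref{thm:main} gives a value of $k_r$ that is doubly exponential in a power of $r$. The only obstruction we know is the one from Theorem~\ref{thm:BES} with $(q,v)=(2r,2k)$, which shows that $k_r\ge2r-1$. We expect the truth to be linear.

\begin{conjecture}
There is an absolute constant $c$ such that $f_k(n,r)=(1+o(1))\binom{n-1}{k-1}$ whenever $k\ge cr$.
\end{conjecture}

We have not determined $f_k(n,r)$ exactly for $r\ge3$. The number of edges that can be added to a full star is precisely the largest size of a $k$-graph on $n-1$ vertices with no $r$ edges on $2k-1$ vertices. This is a Brown--Erd\H{o}s--S\'os function, and for $r=2$ it equals $\lfloor\frac{n-1}{k}\rfloor$. It would be interesting to know whether $f_k(n,r)-\binom{n-1}{k-1}$ has the same order of magnitude as this function for every $r$ and all large $k$.

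\begin{thebibliography}{99}

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{BCW} T.~Bell, S.~Chueluecha and L.~Warnke, Note on sunflowers, \emph{Discrete Math.} 344 (2021), 112367.

\bibitem{BES} W.~G.~Brown, P.~Erd\H{o}s and V.~T.~S\'os, Some extremal problems on $r$-graphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, New York, 1973.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Erdos64} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{Erdos77} P.~Erd\H{o}s, Problems and results in combinatorial analysis, \emph{Congr. Numer.} 19 (1977), 3--12.

\bibitem{Furedi} Z.~F\"uredi, Hypergraphs in which all disjoint pairs have distinct unions, \emph{Combinatorica} 4 (1984), 161--168.

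\bibitem{HK} J.~Han and J.~Kim, Two-regular subgraphs of odd-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 128 (2018), 175--191; arXiv:1604.07283.

\bibitem{HMY} H.~Huang, J.~Ma and T.~Yang, Extremal hypergraphs without generalized $4$-cycles, arXiv:2609.37744.

\bibitem{JS} O.~Janzer and B.~Sudakov, Resolution of the Erd\H{o}s--Sauer problem on regular subgraphs, \emph{Forum Math. Pi} 11 (2023), e19.

\bibitem{JST} O.~Janzer, B.~Sudakov and I.~Tomon, Regular subgraphs of linear hypergraphs, arXiv:2208.10457.

\bibitem{K} J.~Kim, Regular subgraphs of uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 119 (2016), 214--236; arXiv:1502.02177.

\bibitem{MV2004} D.~Mubayi and J.~Verstra\"ete, A hypergraph extension of the bipartite Tur\'an problem, \emph{J. Combin. Theory Ser. A} 106 (2004), 237--253.

\bibitem{MV2009} D.~Mubayi and J.~Verstra\"ete, Two-regular subgraphs of hypergraphs, \emph{J. Combin. Theory Ser. B} 99 (2009), 643--655.

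\bibitem{PV} O.~Pikhurko and J.~Verstra\"ete, The maximum size of hypergraphs without generalized $4$-cycles, \emph{J. Combin. Theory Ser. A} 116 (2009), 637--649.

\bibitem{PRS} L.~Pyber, V.~R\"odl and E.~Szemer\'edi, Dense graphs without $3$-regular subgraphs, \emph{J. Combin. Theory Ser. B} 63 (1995), 41--54.

\bibitem{RT} P.~Raghavendra and N.~Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, in \emph{Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms}, 2012, 373--387.

\bibitem{Szegedy} B.~Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.

\bibitem{Tao} T.~Tao, Szemer\'edi's regularity lemma revisited, \emph{Contrib. Discrete Math.} 1 (2006), 8--28.

\bibitem{Zhang} L.~Zhang, Extremal $3$-uniform hypergraphs without generalized $4$-cycles, arXiv:2610.34038.

\bibitem{ZY} Z.~Zhang and R.~W.~Yeung, On characterization of entropy function via information inequalities, \emph{IEEE Trans. Inform. Theory} 44 (1998), 1440--1452.

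\end{thebibliography}

\end{document}
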